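\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Te}{T_{\mathrm{eff}}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Transmutation and observability for conservative systems on arbitrary time grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

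\begin{document}
\maketitle

\begin{abstract}
We study energy-preserving time-discretizations of abstract linear conservative systems in which the time-step varies in an arbitrary way. We show that the continuous solution is recovered from the discrete one by a stable and localized representation formula. It follows that filtered discrete solutions inherit the observability of the continuous model, uniformly over all time grids, and in the same frequency range as for constant steps. This solves a problem raised by Ervedoza and Zuazua. The required time is measured by an explicit sum over the steps, and we prove that it is optimal for every admissible system. We also obtain the strong convergence of the discrete controls. The discrete Fourier transform is replaced by a result of independent interest: the successive products of any uniformly smooth sequence of circle diffeomorphisms form a Riesz basis of $L^2$.
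\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $\A$ be a skew-adjoint operator with compact resolvent on a complex Hilbert space $\X$. We are concerned with time-discrete versions of
\begin{equation}\label{Cont}
	y'=\A y,\quad t\in\R,\qquad y(0)=y^0.
\end{equation}
Let $(\Phi_j)$ be an orthonormal basis of $\X$ with $\A\Phi_j=i\mu_j\Phi_j$. We write
\[
	\Cf(\Lambda)=\operatorname{span}\{\Phi_j:\ |\mu_j|\le\Lambda\}
\]
for the filtered spaces, and $P_\Lambda$ for the orthogonal projection on $\Cf(\Lambda)$.

Following Ervedoza and Zuazua \cite{EZ}, we describe a conservative one-step method by its phase function $f$: a step of size $\tau$ multiplies $\Phi_j$ by $e^{if(\tau\mu_j)}$. We fix $R\in(0,\infty]$ and a finite set $\F$ of real $C^\infty$ functions on $(-R,R)$, each of which satisfies the assumptions of \cite{EZ}:
\begin{equation}\label{Hyp}
	f\text{ is odd},\qquad f'(0)=1,\qquad f'>0,\qquad |f|<\pi .
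\end{equation}
The midpoint and Gauss methods are the main examples, see Section~\ref{Sec-Ex}. We also fix $\delta\in(0,R)$.

\begin{definition}
Let $\tau>0$. A $\tau$-grid is a sequence $0=t_0<t_1<\dots<t_N$ whose steps $\tau_k=t_{k+1}-t_k$ are at most $\tau$, together with a choice of $f_k\in\F$ for each step. Its length is $t_N$.
\end{definition}

There is no lower bound on the steps, no bound on their ratios, and no regularity in $k$. The method may also change at each step. For $y^0\in\Cf(\delta/\tau)$, the discrete solution is given by
\begin{equation}\label{Disc}
	y^{k+1}=\T_k y^k,\qquad \T_k\Phi_j=e^{if_k(\tau_k\mu_j)}\Phi_j .
\end{equation}
Besides the nodal values $y^k$, we use the mean values
\begin{equation}\label{Mean}
	\bar y^k=\M_k y^k,\qquad \M_k\Phi_j=g_k(\tau_k\mu_j)\Phi_j,\qquad g_k(\alpha)=\frac{e^{if_k(\alpha)}-1}{i\alpha},
\end{equation}
with $g_k(0)=1$. They satisfy $y^{k+1}-y^k=\tau_k\A\bar y^k$, and they arise when the scheme is driven by a piecewise constant control.

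A wave packet of frequency $\mu$ that crosses the whole grid evolves as the continuous system would during the time
\begin{equation}\label{Delay}
	D(\mu)=\sum_{k=0}^{N-1}\tau_k f_k'(\tau_k\mu).
\end{equation}
We therefore define the \emph{effective time} of a $\tau$-grid by
\begin{equation}\label{Teff}
	\Te=\min_{|\mu|\le\delta/\tau}D(\mu).
\end{equation}
It does not depend on the order of the steps, and $\Te\le D(0)=t_N$.

When $\tau_k=\tau$ and $f_k=f$, Ervedoza and Zuazua \cite{EZ} express the solutions of \eqref{Cont} through those of \eqref{Disc} by means of the discrete Fourier transform, and they deduce sharp uniform observability estimates. They leave open the case of variable steps, which adaptive computations require \cite[Section 6.2]{EZ}. The purpose of this article is to settle that case.

\subsection{A representation formula}

We extend every $\tau$-grid to all $k\in\Z$ by steps of size $\tau$ with the method $f_0$. Since each $\T_k$ is unitary on $\Cf(\delta/\tau)$, the vectors $y^k$ and $\bar y^k$ are then defined for all $k\in\Z$. Our first result is proved in Section~\ref{Sec-Rep}.

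\begin{theorem}\label{Thm-Rep}
Let $T,\varepsilon>0$. There exist positive constants $\tau_0$, $C$ and $C_r$ ($r\in\N$), depending only on $\F,\delta,T,\varepsilon$ and $r$, with the following property. For $\tau<\tau_0$ and every $\tau$-grid of length at most $T$, there are scalar kernels $\rho_k(t)$ and $\bar\rho_k(t)$, summable in $k$ for each $t\in\R$, such that the solutions of \eqref{Cont} and \eqref{Disc} with the same datum $y^0\in\Cf(\delta/\tau)$ satisfy
\begin{equation}\label{Rep}
	y(t)=\sum_{k\in\Z}\rho_k(t)\,y^k=\sum_{k\in\Z}\bar\rho_k(t)\,\bar y^k,\qquad t\in\R .
\end{equation}
For every finitely supported sequence $(w_k)$ in a Hilbert space,
\begin{equation}\label{Stab}
	\int_\R\Big\|\sum_k\rho_k(t)w_k\Big\|^2dt\le C\sum_k\tau_k\norm{w_k}^2,
\end{equation}
and for every $r\in\N$,
\begin{equation}\label{Loc}
	\sum_{k<0}|\rho_k(t)|+\sum_{k\ge N}|\rho_k(t)|\le C_r\tau^r\qquad\text{if }\ \varepsilon\le t\le\Te-\varepsilon .
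\end{equation}
The kernel $\bar\rho$ also satisfies \eqref{Stab} and \eqref{Loc}.
\end{theorem}

Let us indicate where the difficulty lies. In the variable $\alpha=\tau\mu$, formula \eqref{Rep} is an expansion of $e^{i\alpha t/\tau}$ on $[-\delta,\delta]$ along the functions
\[
	\prod_{0\le l<k}e^{if_l(\tau_l\alpha/\tau)}.
\]
For constant steps these are the powers of a single function, and a change of variable reduces the expansion to a Fourier series. For variable steps no change of variable linearizes all the phases. Nor can one argue by perturbation, since the phases differ from those of a uniform grid by terms of order $1/\tau$. Finally, distant frequencies are no longer asymptotically orthogonal on the grid (Remark~\ref{Rem-Alias}), so that estimates for wave packets cannot simply be added up.

The only structure left is that each factor turns monotonically around the unit circle, by less than a full turn. We complete each factor to exactly one turn and apply the following theorem, proved in Section~\ref{Sec-Basis}.

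\begin{theorem}\label{Thm-Basis}
Let $L>0$ and $\Sp=\R/L\Z$. Let $(\Theta_m)_{m\in\Z}$ be real $C^\infty$ functions on $\R$ such that, for some positive constants $M_0,M_1,\dots$ independent of $m$,
\begin{equation}\label{Diffeo}
	\Theta_m(x+L)=\Theta_m(x)+2\pi,\qquad \Theta_m'\ge\frac1{M_0},\qquad |\Theta_m^{(j)}|\le M_j\quad(j\ge1).
\end{equation}
Let $e_0\in C^\infty(\Sp)$ have modulus one, and define $e_m$ by
\[
	e_{m+1}=e^{i\Theta_m}e_m,\qquad m\in\Z .
\]
Then $(e_m)_{m\in\Z}$ is a Riesz basis of $L^2(\Sp)$, with bounds depending only on $L$ and $M_0,\dots,M_3$. Moreover, its Gram matrix $G_{lm}=\langle e_m,e_l\rangle$ satisfies
\[
	|(G^{-1})_{lm}|\le C_r(1+|l-m|)^{-r},\qquad r\in\N,
\]
where $C_r$ depends only on $r$, $L$ and the $M_j$.
\end{theorem}

The diffeomorphisms $e^{i\Theta_m}$ need not be close to rotations, or to one another. The idea of the proof is geometric. If $\sum_jc_je_m(x_j)=0$, the complex numbers $c_je_m(x_j)$, listed in the cyclic order of the points $x_j$, are the edges of a closed polygon. Passing from $m$ to $m+1$ rotates these edges by increasing angles. It turns out that, if the polygon stays closed, its signed area decreases. A quantitative version of this fact (Lemma~\ref{Lem-Area}) gives the lower Riesz bound.

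\subsection{Application to observability}

Let $\U$ be a Hilbert space and let $\B:\mathcal D(\A^p)\to\U$ be a linear operator such that
\begin{equation}\label{Bp}
	\norm{\B y}^2\le K_p\big(\norm{\A^py}^2+\norm y^2\big),\qquad y\in\mathcal D(\A^p),
\end{equation}
for some $p\in\N$. System \eqref{Cont} is \emph{observable in time $T_0$} if
\begin{equation}\label{Obs}
	\norm{y^0}^2\le K_0\int_0^{T_0}\norm{\B y(t)}^2dt,\qquad y^0\in\mathcal D(\A^p).
\end{equation}
This property is dual to exact controllability \cite{Lions}. Its two discrete analogues are
\begin{align}
	\norm{y^0}^2&\le C\sum_{k=0}^{N-1}\tau_k\norm{\B y^k}^2,\qquad y^0\in\Cf(\delta/\tau),\label{ObsN}\\
	\norm{y^0}^2&\le C\sum_{k=0}^{N-1}\tau_k\norm{\B\bar y^k}^2,\qquad y^0\in\Cf(\delta/\tau).\label{ObsM}
\end{align}
The discrete controls are uniformly bounded exactly when $C$ can be chosen independently of the grid. The main result of this article is the following.

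\begin{theorem}\label{Thm-Main}
Assume \eqref{Bp} and \eqref{Obs}, and let $T,\varepsilon>0$. There exist $C,\tau_0>0$, depending only on $\F,\delta,T,\varepsilon,p,K_p,K_0$, such that \eqref{ObsN} and \eqref{ObsM} hold for every $\tau<\tau_0$ and every $\tau$-grid of length at most $T$ with
\begin{equation}\label{TimeCond}
	\Te\ge T_0+\varepsilon .
\end{equation}
\end{theorem}

For a single method $f$ we have $\Te\ge t_N\min_{|\alpha|\le\delta}f'(\alpha)$, with equality for constant steps. Hence the condition $T>T_0/\min_{|\alpha|\le\delta}f'(\alpha)$, found in \cite{EZ} for the uniform grid, is sufficient for \emph{all} grids of $[0,T]$, with no loss in the filtering parameter $\delta$. Since the constants do not depend on the grid, the steps may in particular be selected during the computation, in terms of the solution.

Condition \eqref{TimeCond} cannot be improved, whatever the system. Recall that $\B$ is \emph{admissible} if
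\begin{equation}\label{Adm}
	\int_0^1\norm{\B y(t)}^2dt\le K\norm{y^0}^2,\qquad y^0\in\mathcal D(\A^p).
\end{equation}
Let $T_*\in[0,\infty]$ be the infimum of the times in which \eqref{Cont} is observable.

\begin{theorem}\label{Thm-Sharp}
Assume \eqref{Bp} and \eqref{Adm}. For each small $\tau>0$, consider a $\tau$-grid of length at most $T$, and let $D_\tau$ be its function \eqref{Delay}. If \eqref{ObsN} or \eqref{ObsM} holds with $C$ independent of $\tau$, then
\begin{equation}\label{Nec}
	\limsup_{\tau\to0}D_\tau(\alpha/\tau)\ge T_*\qquad\text{for all }\alpha\in[-\delta,\delta].
\end{equation}
In particular, if $D_\tau(\alpha/\tau)\to d(\alpha)$ for all $\alpha\in[-\delta,\delta]$, both estimates hold uniformly as $\tau\to0$ when $\min d>T_*$, and neither does when $\min d<T_*$.
\end{theorem}

For instance, take the wave equation under the geometric control condition \cite{BLR}, discretized by the midpoint rule. Its threshold is
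\[
	\sum_{k=0}^{N-1}\frac{\tau_k}{1+\tau_k^2\Lambda^2/4}=T_*,\qquad\Lambda=\frac\delta\tau .
\]
We also prove that the piecewise constant controls associated with \eqref{ObsM} converge strongly to the continuous control of minimal norm, on all grids satisfying \eqref{TimeCond} (Theorem~\ref{Thm-Control}).

\subsection{Related results}

The need for filtering in the numerical control of waves is discussed in \cite{Zua}, and in \cite{ZZZ} for time-discretization. Uniform observability for abstract time-discrete conservative systems was obtained in \cite{EZZ} from the resolvent criterion of \cite{BZ}; see also \cite{Mil}. The optimal time was found in \cite{EZ}, where its sharpness is shown on the transport equation by means of a general reverse formula. Discrete Ingham inequalities are proved in \cite{NZ}, and high-order fully discrete schemes are analyzed in \cite{LW}. In these works the time-step is constant. The way in which we pass from Theorem~\ref{Thm-Rep} to Theorem~\ref{Thm-Main}, and the use of a reverse formula for admissibility, are taken from \cite{EZ}.

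For the exact flow $f(\alpha)=\alpha$, variable steps lead to the irregular sampling of band-limited functions. Gr\"ochenig \cite{Gro} obtained explicit frame bounds under the maximal gap condition $\delta<\pi$, using Wirtinger's inequality. Lemma~\ref{Lem-Area} plays a similar role for nonlinear phases which change at each step.

When the $e^{i\Theta_m}$ are M\"obius maps, the functions $e_m$ are Blaschke products, and Theorem~\ref{Thm-Basis} follows from the orthogonality of the Takenaka--Malmquist system \cite{Tak}. The links between that system, Runge--Kutta steps and Gramians are known in the context of Lyapunov equations \cite{ORW,BF}. Other systems with nonlinear phases have been studied by perturbation \cite{SLY}, or with one fixed phase function \cite{GLO}. We are not aware of an earlier result for products of general diffeomorphisms. Our proof uses two classical facts: the invariance of the area form under diffeomorphisms of the circle (see \cite{Seg}), and the stability of off-diagonal decay under inversion \cite{Jaf}. The proof of Theorem~\ref{Thm-Sharp} combines wave packets, in the spirit of \cite{RTTT}, with the compactness-uniqueness argument of \cite{BLR}.

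\subsection{Outline}

Section~\ref{Sec-Ex} contains examples. Theorem~\ref{Thm-Basis} is proved in Section~\ref{Sec-Basis}, and Theorems~\ref{Thm-Rep} and~\ref{Thm-Main} in Section~\ref{Sec-Rep}. Section~\ref{Sec-Rev} deals with the reverse estimates: admissibility, with its application to the convergence of the controls, and Theorem~\ref{Thm-Sharp}. Further consequences are collected in Section~\ref{Sec-Further}, and open problems in Section~\ref{Sec-Open}.

\section{Some admissible schemes and grids}\label{Sec-Ex}

\subsection{The midpoint scheme}

The scheme
\begin{equation}\label{Midpoint}
	\frac{y^{k+1}-y^k}{\tau_k}=\A\,\frac{y^k+y^{k+1}}2
\end{equation}
corresponds to $R=\infty$ and
\[
	f(\alpha)=2\arctan\frac\alpha2,\qquad f'(\alpha)=\frac1{1+\alpha^2/4},\qquad \bar y^k=\frac{y^k+y^{k+1}}2 .
\]
For second order equations written as first order systems, it is the Newmark method with parameters $(1/4,1/2)$.

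\subsection{The fourth order Gauss method and the exact flow}

For the two-stage Gauss method, $R=2\sqrt3$ and
\[
	f(\alpha)=2\arctan\frac{6\alpha}{12-\alpha^2},\qquad f'(\alpha)=\frac{144+12\alpha^2}{144+12\alpha^2+\alpha^4}.
\]
Here $\bar y^k$ is the average of the two stage values. Thus \eqref{ObsM} also yields observability through the stages.

For the exact flow, $f(\alpha)=\alpha$ and $R=\pi$. Then $\bar y^k$ is the mean of $y$ over $(t_k,t_{k+1})$, and $\Te=t_N$.

\subsection{Graded and oscillating grids}

Consider grids of $[0,T]$ with a single method $f$. If $\tau_k=\tau h(t_k)$, except for the last step, with $h:[0,T]\to(0,1]$ continuous, the limit in Theorem~\ref{Thm-Sharp} is
\[
	d(\alpha)=\int_0^Tf'(h(t)\alpha)\,dt .
\]
If the steps alternate between $\tau$ and $h\tau$, with $h\in(0,1]$ constant, it is
\[
	d(\alpha)=T\,\frac{f'(\alpha)+hf'(h\alpha)}{1+h}.
\]

\section{A Riesz basis on the circle}\label{Sec-Basis}

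In this section we prove Theorem~\ref{Thm-Basis}. After a dilation we may assume $L=2\pi$. The measure on $\Sp$ is normalized, $\widehat F(n)$ denotes the Fourier coefficients of $F$, and $\langle n\rangle=(1+n^2)^{1/2}$.

\subsection{Oscillatory integrals and localized matrices}

We shall often use the following bound, which is obtained by $r$ integrations by parts. Let $a$ and $\Psi$ be smooth, with $\Psi$ real. Assume either that $a$ is supported in a fixed bounded interval, or that $a$ and $e^{i\Psi}$ are periodic and the integral is taken over a period. If $|\Psi'|\ge\lambda>0$ and $|\Psi^{(j)}|\le C'\lambda$ for $2\le j\le r+1$ on the support of $a$, then
\begin{equation}\label{NSP}
	\Big|\int a\,e^{i\Psi}\Big|\le C\lambda^{-r}\norm a_{C^r},
\end{equation}
where $C$ depends only on $r$, $C'$ and the interval.

We call a matrix $(Z_{lm})_{l,m\in\Z}$ \emph{localized} if $|Z_{lm}|\le C_r\langle l-m\rangle^{-r}$ for every $r$. Localized matrices are bounded on $\ell^2(\Z)$ by Schur's test, and their products are localized. For a family of matrices, the constants $C_r$ are understood to be uniform.

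For $m>l$, the phase of $e_m\bar e_l$ is $\Theta_l+\dots+\Theta_{m-1}$. Hence \eqref{Diffeo} and \eqref{NSP} give
\begin{equation}\label{GramDecay}
	|\langle a\,e_m,e_l\rangle|\le C_r\norm a_{C^r}\langle l-m\rangle^{-r},\qquad a\in C^\infty(\Sp).
\end{equation}
In particular $G$ is localized. The operator $E:(a_m)\mapsto\sum a_me_m$ is therefore bounded from $\ell^2(\Z)$ to $L^2(\Sp)$, and $G=E^*E$. Only the case $r=2$ of \eqref{GramDecay} is needed to bound $E$.

\subsection{An area inequality}

For $F\in C^\infty(\Sp)$ we set
\[
	Q(F)=\sum_{n\ne0}\frac{|\widehat F(n)|^2}n,\qquad \norm F_{-1}^2=\sum_n\frac{|\widehat F(n)|^2}{\langle n\rangle^2},\qquad \Pi F=\sum_{n\ge0}\widehat F(n)e^{inx}.
\]

\begin{lemma}\label{Lem-Area}
Let $\Theta$ satisfy \eqref{Diffeo}. There exist $c,C>0$, depending only on $M_0,\dots,M_3$, such that for $F\in C^\infty(\Sp)$ and $F^+=e^{i\Theta}F$,
\begin{gather}
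	Q(F)-Q(F^+)\ge c\norm F_{-1}^2-C\big(|\widehat F(0)|^2+|\widehat{F^+}(0)|^2\big),\label{Area}\\
	\big|\,\norm{\Pi F^+}^2-\norm{\Pi F}^2\big|\le C\norm F_{-1}^2 .\label{Flux}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal RF$ be the density $F$ written in the variable $\theta=\Theta(x)$, that is,
\[
	(\mathcal RF)(\Theta(x))\,\Theta'(x)=F(x).
\]
The map $\mathcal R$ preserves the mean. Composition with $\Theta$ and multiplication by $e^{i\Theta}$ are isomorphisms of $H^1(\Sp)$. By duality, the norms $\norm{\mathcal RF}_{-1}$, $\norm{F^+}_{-1}$ and $\norm F_{-1}$ are equivalent.

If $\widehat F(0)=0$, then $F=V'$ for a closed curve $V:\Sp\to\mathbb C$, and
\[
	Q(F)=\sum_nn|\widehat V(n)|^2=\frac1{2\pi i}\int_0^{2\pi}\overline V\,dV .
\]
This is the signed area enclosed by $V$, divided by $\pi$, and it does not depend on the parametrization. Since $\mathcal RF=(V\circ\Theta^{-1})'$, we get $Q(\mathcal RF)=Q(F)$.

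For a general $F$ with mean $o=\widehat F(0)$, this gives
\[
	Q(F)=Q(F-o)=Q(\mathcal RF-o\,\mathcal R1).
\]
We expand the right-hand side and use $\norm{\mathcal R1}_{L^2}^2\le M_0$ and $|o|\le\norm F_{-1}$. We find
\begin{equation}\label{Invariance}
	|Q(F)-Q(\mathcal RF)|\le C\,|\widehat F(0)|\,\norm F_{-1}.
\end{equation}

Let $c_n$ be the Fourier coefficients of $\mathcal RF$. Since $\mathcal RF^+=e^{i\theta}\mathcal RF$, those of $\mathcal RF^+$ are $c_{n-1}$. In particular $c_0=\widehat F(0)$ and $c_{-1}=\widehat{F^+}(0)$. Therefore
\begin{align*}
	Q(\mathcal RF)-Q(\mathcal RF^+)&=\sum_{n\ne0,-1}\frac{|c_n|^2}{n(n+1)}-|c_0|^2-|c_{-1}|^2\\
	&\ge\frac12\norm{\mathcal RF}_{-1}^2-\frac32\big(|c_0|^2+|c_{-1}|^2\big),
\end{align*}
because $0<n(n+1)\le2\langle n\rangle^2$ for $n\ne0,-1$. Applying \eqref{Invariance} to $F$ and $F^+$, and then Young's inequality, we obtain \eqref{Area}.

To prove \eqref{Flux}, set $u=e^{i\Theta}$. Then
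\begin{align*}
	\norm{\Pi F^+}^2-\norm{\Pi F}^2&=\langle\Pi(uF)-u\,\Pi F,F^+\rangle\\
	&=\sum_{n,n'}(\mathbf 1_{n\ge0}-\mathbf 1_{n'\ge0})\,\widehat u(n-n')\,\widehat F(n')\,\overline{\widehat{F^+}(n)} .
\end{align*}
In each nonzero term, $\langle n\rangle\langle n'\rangle\le\langle n-n'\rangle^2$. The sum is thus at most
\[
	\Big(\sum_j\langle j\rangle^2|\widehat u(j)|\Big)\norm F_{-1}\norm{F^+}_{-1}\le C\norm u_{H^3}\norm F_{-1}^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Basis}}

\emph{Step 1. The lower frame bound.} Let $F\in C^\infty(\Sp)$ and $F_m=Fe_m$, so that $F_{m+1}=e^{i\Theta_m}F_m$. By \eqref{GramDecay}, $\widehat{F_m}(n)\to0$ as $|m|\to\infty$ for each fixed $n$. Since $\norm{F_m}=\norm F$, it follows that $Q(F_m)\to0$. Summing \eqref{Area} over $m$, we get
\begin{equation}\label{Sum1}
	\sum_m\norm{F_m}_{-1}^2\le C\sum_m|\widehat{F_m}(0)|^2=C\norm{E^*\overline F}_{\ell^2}^2 .
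\end{equation}

Next, for $m>0$ and $n<0$, the phase $\Theta_0+\dots+\Theta_{m-1}-nx$ has derivative at least $m/M_0+|n|$. By \eqref{NSP} with amplitude $F_0$,
\[
	|\widehat{F_m}(n)|\le\frac{C_F}{|m|+|n|}.
\]
The same bound holds for $m<0$ and $n\ge0$. Hence $\norm{\Pi F_m}$ tends to $\norm F$ as $m\to+\infty$, and to $0$ as $m\to-\infty$. Summing \eqref{Flux} over $m$ gives
\[
	\norm F^2\le C\sum_m\norm{F_m}_{-1}^2 .
\]
Together with \eqref{Sum1} and density, this proves $EE^*\ge c$ for some $c\in(0,1]$ depending only on $M_0,\dots,M_3$. As $E^*E$ and $EE^*$ have the same nonzero spectrum, the spectrum of $G$ lies in $\{0\}\cup[c,\infty)$.

\medskip\noindent\emph{Step 2. There is no redundancy.} Adding multiples of $2\pi$ to $\Theta_m$, we may assume $|\Theta_m(x)-x|\le3\pi$. For $s\in[0,1]$, the functions
\[
	\Theta_m^s(x)=(1-s)x+s\Theta_m(x)
\]
satisfy \eqref{Diffeo} uniformly in $s$. By Step 1, their Gram matrices $G^s$ have their spectrum in $\{0\}\cup[c,\infty)$, with $c$ independent of $s$. Moreover,
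\[
	|G^s_{lm}-G^{s'}_{lm}|\le\min\big\{3\pi|s-s'|\,|l-m|,\ C\langle l-m\rangle^{-2}\big\}.
\]
By Schur's test and dominated convergence, $s\mapsto G^s$ is continuous in operator norm. The bottom of the spectrum of $G^s$ is then continuous in $s$. It equals $1$ at $s=0$ and never belongs to $(0,c)$. Hence $G=G^1\ge c$. Thus $E$ is bounded below and, by Step 1, onto. This is the Riesz basis property.

\medskip\noindent\emph{Step 3. Localization of $G^{-1}$.} Let $G(\omega)$ be the matrix with entries $e^{i(l-m)\omega}G_{lm}$. It is unitarily equivalent to $G$, so $\norm{G(\omega)^{-1}}\le1/c$. Since $G$ is localized, $\omega\mapsto G(\omega)$ is $C^\infty$ in operator norm, with uniformly bounded derivatives. The same is then true of $G(\omega)^{-1}$, whose entries are $e^{i(l-m)\omega}(G^{-1})_{lm}$. Differentiating $r$ times at $\omega=0$ gives $|l-m|^r|(G^{-1})_{lm}|\le C_r$. \qed

\section{The representation formula and its application to observability}\label{Sec-Rep}

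\subsection{Notation}\label{Sec-Not}

Fix $\delta_2\in(\delta,R)$. Taking extrema over $f\in\F$ and $|\alpha|\le\delta_2$, set
\[
	b=\min f',\qquad b_j=\max|f^{(j)}|\quad(j\ge1),\qquad b_0=b_1\delta_2,\qquad 2\kappa=\pi-\max|f| .
\]
By \eqref{Hyp}, $b$ and $\kappa$ are positive. Given a $\tau$-grid, let
\[
	h_k=\tau_k/\tau\in(0,1],\qquad s_k=t_k/\tau,\qquad\theta_k(\alpha)=f_k(h_k\alpha),
\]
and define $\varphi_k$ by $\varphi_0=0$ and $\varphi_{k+1}=\varphi_k+\theta_k$. The scheme then reads
\begin{equation}\label{Modes}
	y^0=\Phi_j\quad\Longrightarrow\quad y^k=e^{i\varphi_k(\tau\mu_j)}\Phi_j,
\end{equation}
and $\tau\varphi_N'(\alpha)=D(\alpha/\tau)$. On $[-\delta_2,\delta_2]$ we have $|\theta_k|\le\pi-2\kappa$ and, for $l<k$,
\begin{equation}\label{Phase}
	(\varphi_k-\varphi_l)'\ge b(s_k-s_l),\qquad|(\varphi_k-\varphi_l)^{(j)}|\le b_j(s_k-s_l)\quad(j\ge0).
\end{equation}
In particular, if $t_N\le T$, the function $\alpha\mapsto D(\alpha/\tau)$ is Lipschitz with constant $b_2T$.

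Given $T$ and $\varepsilon$, we choose $\delta_1\in(\delta,\delta_2)$ with $b_2T(\delta_1-\delta)\le\varepsilon/2$. Then
\begin{equation}\label{Margin}
	\tau\varphi_N'(\alpha)\ge\Te-\varepsilon/2\qquad\text{for }|\alpha|\le\delta_1 .
\end{equation}
We fix two smooth cut-off functions with values in $[0,1]$. The first, $\chi$, is supported in $(-\delta_1,\delta_1)$ and equals $1$ on $[-\delta,\delta]$. The second, $\zeta$, is supported in $(-\delta_2,\delta_2)$ and equals $1$ on $[-\delta_1,\delta_1]$. We set $L=4\delta_2$ and identify $\Sp$ with $[-L/2,L/2)$.

\subsection{Bases attached to the grid}

Very small steps would spoil the lower bound in \eqref{Diffeo}, so we first pass to subgrids. Fix $\eta\in(0,1/2)$ with $3\eta b_0\le\kappa$. Set $k_m=m$ for $m\le0$, and
\[
	k_{m+1}=\min\{k:\ s_k\ge s_{k_m}+2\eta\}
\]
for $m\ge0$. This relation also holds for $m<0$. The blocks
\[
	\mathcal K_m=\{k:\ s_{k_m}\le s_k<s_{k_m}+\eta\},\qquad m\in\Z,
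\]
are disjoint, and all but finitely many of them are singletons. The first node after $\mathcal K_m$ lies at or beyond $s_{k_m}+\eta$, so
\begin{equation}\label{Weight}
	H_m:=\sum_{k\in\mathcal K_m}h_k\ge\eta .
\end{equation}
A \emph{selection} is a sequence $\nu=(\nu_m)_{m\in\Z}$ with $\nu_m\in\mathcal K_m$. There are finitely many selections.

\begin{lemma}\label{Lem-Select}
Every selection satisfies
\begin{equation}\label{Sep}
	\eta\le s_{\nu_{m+1}}-s_{\nu_m}\le3 .
\end{equation}
Moreover, there is a system $(e_m)$ as in Theorem~\ref{Thm-Basis}, with constants $M_j$ independent of $\tau$, of the grid and of $\nu$, such that $e_m=e^{i\varphi_{\nu_m}}$ on $[-\delta_1,\delta_1]$.
\end{lemma}

\begin{proof}
The lower bound follows from $s_{\nu_m}<s_{k_m}+\eta$ and $s_{\nu_{m+1}}\ge s_{k_m}+2\eta$. Consider the steps $h_k$ with $\nu_m\le k<\nu_{m+1}$. One of them has index $k_{m+1}-1$. Those before it add up to less than $2\eta$, and those after it to less than $\eta$. This gives the upper bound. By \eqref{Phase}, it also shows that $\vartheta_m=\varphi_{\nu_{m+1}}-\varphi_{\nu_m}$ satisfies, on $[-\delta_2,\delta_2]$,
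\[
	\vartheta_m'\ge b\eta,\qquad|\vartheta_m^{(j)}|\le3b_j,\qquad|\vartheta_m|\le\pi-2\kappa+3\eta b_0\le\pi-\kappa .
\]
Define $\Theta_m$ by $\Theta_m(0)=0$, with the $L$-periodic derivative
\[
	\Theta_m'=\zeta\vartheta_m'+\lambda_m(1-\zeta),\qquad\lambda_m=\frac{2\pi-\int\zeta\vartheta_m'}{\int(1-\zeta)},
\]
where the integrals are over $(-L/2,L/2)$. Since $0\le\int\zeta\vartheta_m'\le2\pi-2\kappa$, we have $2\kappa/L\le\lambda_m\le4\pi/L$. Thus \eqref{Diffeo} holds with uniform constants, and $\Theta_m=\vartheta_m$ on $[-\delta_1,\delta_1]$. It remains to take $e_0=\exp(i\zeta\varphi_{\nu_0})$.
\end{proof}

\subsection{Stability and localization of the coefficients}

Fix a selection and its basis $(e_m)$. For $t\in\R$, set $\chi_t(\alpha)=\chi(\alpha)e^{i\alpha t/\tau}$ and
\[
	\gamma_l(t)=\langle\chi_t,e_l\rangle=\frac1L\int\chi(\alpha)\exp\Big(\frac i\tau\big(\alpha t-\tau\varphi_{\nu_l}(\alpha)\big)\Big)d\alpha .
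\]
By \eqref{GramDecay}, for fixed $t$ and $\tau$ this sequence decays faster than any power of $l$. Let $\sigma=\varepsilon/(4b_1)$.

\begin{proposition}\label{Prop-Coef}
Let $Z$ be a localized matrix and $a(t)=Z\gamma(t)$. For every finitely supported sequence $(w_m)$ in a Hilbert space,
\begin{equation}\label{CoefStab}
	\int_\R\Big\|\sum_ma_m(t)w_m\Big\|^2dt\le C\tau\sum_m\norm{w_m}^2 .
\end{equation}
For $\tau\le1$, $\varepsilon\le t\le\Te-\varepsilon$ and $r\in\N$,
\begin{equation}\label{CoefLoc}
	\sum_{m:\ t_{\nu_m}\notin(\sigma/2,\,t_N-\sigma/2)}|a_m(t)|\le C_r\tau^r .
\end{equation}
The constants depend only on $\F,\delta,T,\varepsilon,r$ and on the decay constants of $Z$.
\end{proposition}

\begin{proof}
Taking coordinates, it suffices to prove \eqref{CoefStab} for scalar $w_m$. We have
\[
	\sum_ma_m(t)w_m=\frac1L\int\chi(\alpha)W(\alpha)e^{i\alpha t/\tau}d\alpha,\qquad W=\sum_l\Big(\sum_mZ_{ml}w_m\Big)\bar e_l .
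\]
Since $Z$ and $E$ are bounded, $\norm W_{L^2}\le C\norm w_{\ell^2}$. Plancherel's identity gives \eqref{CoefStab}.

Now let $\varepsilon\le t\le\Te-\varepsilon$ and $|\alpha|\le\delta_1$. By \eqref{Phase} and \eqref{Margin},
\begin{align*}
	t-\tau\varphi_k'(\alpha)&\ge3\varepsilon/4+b\max(-t_k,0)&&\text{if }t_k\le\sigma,\\
	\tau\varphi_k'(\alpha)-t&\ge\varepsilon/4+b\max(t_k-t_N,0)&&\text{if }t_k\ge t_N-\sigma .
\end{align*}
In both cases $|t-\tau\varphi_k'|\ge c(1+|t_k|)$, while $|\tau\varphi_k^{(j)}|\le b_j|t_k|$.

Call $l$ \emph{inner} if $\sigma<t_{\nu_l}<t_N-\sigma$, and \emph{outer} otherwise. For outer $l$, \eqref{NSP} gives
\[
	|\gamma_l(t)|\le C_r\tau^r(1+|t_{\nu_l}|)^{-r}.
\]
The points $t_{\nu_l}$ are $\eta\tau$-separated, so these terms add up to at most $C_r\tau^{r-1}$ when $r\ge2$. As $\sum_m|Z_{ml}|\le C$, the outer indices contribute at most $C_r\tau^{r-1}$ to \eqref{CoefLoc}.

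There are at most $C/\tau$ inner indices, and $|\gamma_l(t)|\le1$. If $l$ is inner and $m$ appears in \eqref{CoefLoc}, then $|l-m|\ge\sigma/(6\tau)$ by \eqref{Sep}. The inner indices thus contribute at most $C_r\tau^{r-2}$. Since $r$ is arbitrary, \eqref{CoefLoc} follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Rep}}

We take $\tau_0=\min(1,\sigma/6)$.

\medskip\noindent\emph{Nodal values.} For a selection $\nu$, the coefficients of $\chi_t$ in the basis $(e_m)$ are $a^\nu(t)=G^{-1}\gamma(t)$. They decay rapidly, so the expansion of $\chi_t$ converges uniformly. Hence
\[
	e^{i\alpha t/\tau}=\sum_ma_m^\nu(t)\,e^{i\varphi_{\nu_m}(\alpha)},\qquad|\alpha|\le\delta .
\]
By \eqref{Modes}, this means that $y(t)=\sum_ma_m^\nu(t)\,y^{\nu_m}$.

To obtain the weights $\tau_k$ in \eqref{Stab}, we average over the selections. Choose the $\nu_m$ independently, with $\nu_m=k\in\mathcal K_m$ having probability $h_k/H_m$. Set
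\[
	\rho_k(t)=\mathbb E\big[\mathbf 1_{\{\nu_m=k\}}\,a_m^\nu(t)\big]\qquad\text{if }k\in\mathcal K_m,
\]
and $\rho_k=0$ if $k$ belongs to no block. The first identity in \eqref{Rep} follows. By Theorem~\ref{Thm-Basis}, Proposition~\ref{Prop-Coef} applies to $Z=G^{-1}$, uniformly in $\nu$. Then \eqref{Loc} follows from \eqref{CoefLoc}. By convexity, \eqref{CoefStab} and \eqref{Weight},
\[
	\int_\R\Big\|\sum_k\rho_k(t)w_k\Big\|^2dt\le C\tau\sum_m\mathbb E\norm{w_{\nu_m}}^2\le\frac C\eta\sum_k\tau_k\norm{w_k}^2 .
\]

\noindent\emph{Mean values.} We now use the single selection $\nu_m=k_m$. Let $\xi(\alpha)=i\alpha\zeta(\alpha)$, and expand
\[
	\xi e_l=\sum_mY_{ml}\,e_m .
\]
The matrix $Y$ is the product of $G^{-1}$ and $(\langle\xi e_l,e_m\rangle)_{m,l}$, so it is localized by \eqref{GramDecay}. Since $\xi(0)=0$ and $e_m(0)=1$, evaluation at $\alpha=0$ gives $\sum_mY_{ml}=0$. Consequently
\[
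	S_{ml}:=\sum_{n>m}Y_{nl}=-\sum_{n\le m}Y_{nl}
\]
is localized as well: use the first expression for $m\ge l$ and the second for $m<l$. Summing by parts, we get $\xi e_l=\sum_mS_{ml}(e_{m+1}-e_m)$. Therefore
\begin{equation}\label{Diff}
	\xi\chi_t=\sum_m\bar a_m(t)(e_{m+1}-e_m),\qquad\bar a(t):=SG^{-1}\gamma(t).
\end{equation}
For $|\alpha|\le\delta$, the definition \eqref{Mean} gives
\[
	e_{m+1}(\alpha)-e_m(\alpha)=i\alpha\sum_{k_m\le k<k_{m+1}}h_k\,g_k(h_k\alpha)\,e^{i\varphi_k(\alpha)} .
\]
Set $\bar\rho_k(t)=h_k\bar a_m(t)$ for $k_m\le k<k_{m+1}$. Dividing \eqref{Diff} by $i\alpha$, we obtain
\[
	e^{i\alpha t/\tau}=\sum_k\bar\rho_k(t)\,g_k(h_k\alpha)\,e^{i\varphi_k(\alpha)}
\]
for $0<|\alpha|\le\delta$. The series converges uniformly, so the identity also holds at $\alpha=0$. This is the second identity in \eqref{Rep}.

Finally, apply Proposition~\ref{Prop-Coef} to $Z=SG^{-1}$. By \eqref{Sep},
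\[
	\Big\|\sum_{k_m\le k<k_{m+1}}h_kw_k\Big\|^2\le3\sum_{k_m\le k<k_{m+1}}h_k\norm{w_k}^2,
\]
so \eqref{CoefStab} gives \eqref{Stab} for $\bar\rho$. If $k_m\le k<k_{m+1}$ with $k<0$ or $k\ge N$, then $t_{k_m}<0$ or $t_{k_m}\ge t_N-3\tau\ge t_N-\sigma/2$. Thus \eqref{CoefLoc} gives \eqref{Loc} for $\bar\rho$. \qed

\subsection{Proof of Theorem \ref{Thm-Main}}

We use Theorem~\ref{Thm-Rep} with $\varepsilon/2$ in place of $\varepsilon$. By \eqref{TimeCond}, estimate \eqref{Loc} holds on $I=(\varepsilon/2,T_0+\varepsilon/2)$, and $|I|\le T$. For $y^0\in\Cf(\delta/\tau)$, \eqref{Bp} gives
\[
	\norm{\B y^k}+\norm{\B\bar y^k}\le C\tau^{-p}\norm{y^0},\qquad k\in\Z .
\]
Apply $\B$ to \eqref{Rep}. We estimate the terms $0\le k<N$ by \eqref{Stab} and the others by \eqref{Loc}, and get
\begin{equation}\label{Compare}
	\int_I\norm{\B y(t)}^2dt\le C\sum_{k=0}^{N-1}\tau_k\norm{\B y^k}^2+C_r\tau^{2(r-p)}\norm{y^0}^2 .
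\end{equation}
The same estimate holds with $\bar y^k$ in place of $y^k$. By \eqref{Obs} and conservation of the norm, the left-hand side is at least $\norm{y^0}^2/K_0$. For $r=p+1$ and small $\tau$, the last term is absorbed. \qed

\section{Reverse estimates and their applications}\label{Sec-Rev}

Throughout this section we assume \eqref{Bp} and \eqref{Adm}, and we keep the notation of Section~\ref{Sec-Not}. By conservation of the norm, \eqref{Adm} holds on every interval of length one.

\subsection{A reverse formula and uniform admissibility}

\begin{theorem}\label{Thm-Adm}
There exists $C$, depending only on $\F,\delta,T,K$, such that for $\tau\le1$, every $\tau$-grid of length at most $T$ and every $y^0\in\Cf(\delta/\tau)$,
\[
	\sum_{k=0}^{N-1}\tau_k\big(\norm{\B y^k}^2+\norm{\B y^{k+1}}^2+\norm{\B\bar y^k}^2\big)\le C\norm{y^0}^2 .
\]
\end{theorem}

\begin{proof}
Let $x^k$ stand for $y^k$, $y^{k+1}$ or $\bar y^k$, and accordingly let $u_k(\alpha)$ be $1$, $e^{i\theta_k(\alpha)}$ or $g_k(h_k\alpha)$. These amplitudes are bounded in $C^2$ on the support of $\chi$. Fourier inversion gives the reverse formula
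\[
	x^k=\int_\R q_k(t)y(t)\,dt,\qquad q_k(t)=\frac1{2\pi\tau}\int\chi(\alpha)u_k(\alpha)e^{i\varphi_k(\alpha)-i\alpha t/\tau}d\alpha .
\]
By Plancherel's identity, \eqref{Phase} and \eqref{NSP},
\[
	\sqrt{\tau_k\tau_l}\,|\langle q_k,q_l\rangle_{L^2(\R)}|\le C\sqrt{h_kh_l}\,\langle s_k-s_l\rangle^{-2}.
\]
Since $h_l\le1$, we have $\sum_lh_l\langle s_k-s_l\rangle^{-2}\le C$. Schur's test with weights $\sqrt{h_l}$ shows that the Gram matrix of the functions $\sqrt{\tau_k}\,q_k$ is bounded. Hence
\[
	\sum_k\tau_k\Big\|\int q_kv\,dt\Big\|^2\le C\norm v^2_{L^2(\R;\U)} .
\]
We apply this to $v=\mathbf 1_J\B y$ with $J=(-1,b_1T+1)$, and use \eqref{Adm}.

For $0\le k<N$ we have $0\le\tau\varphi_k'\le b_1T$. So \eqref{NSP} gives $|q_k(t)|\le C\tau\langle t\rangle^{-2}$ for $t\notin J$. By \eqref{Adm}, the part of $\B x^k$ coming from $\R\setminus J$ is at most $C\tau\norm{y^0}$, which completes the proof.
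\end{proof}

\subsection{Convergence of the discrete controls}

Let $\Oo:\X\to L^2(0,T;\U)$ be the continuous extension of $y^0\mapsto\B y(\cdot)$. The solution of
\[
	z'=\A z+\B^*v,\qquad z(0)=z^0,
\]
satisfies $z(T)=e^{T\A}(z^0+\Oo^*v)$. If \eqref{Cont} is observable in time $T$, the null control of minimal norm is $v=\Oo w$, where $\Oo^*\Oo w=-z^0$.

On a $\tau$-grid of length $T$, we set $P=P_{\delta/\tau}$ and consider
\begin{equation}\label{DiscControl}
	z_\tau^{k+1}=\T_kz_\tau^k+\tau_k\M_k(\B P)^*v^k,\qquad z_\tau^0=Pz^0 .
\end{equation}
For the methods of Section~\ref{Sec-Ex}, this is the method itself, applied to the filtered equation with a control equal to $v^k$ on $(t_k,t_{k+1})$. We identify $(v^k)$ with this step function.

\begin{theorem}\label{Thm-Control}
Assume also \eqref{Obs}. For each small $\tau$, take any $\tau$-grid of length $T$ satisfying \eqref{TimeCond}. Then, for every $z^0\in\X$ and for $\tau$ small enough, independently of $z^0$, system \eqref{DiscControl} can be driven to $z_\tau^N=0$. The control $v_\tau$ of minimal norm satisfies $\norm{v_\tau}_{L^2(0,T;\U)}\le C\norm{z^0}$, and it converges strongly in $L^2(0,T;\U)$ to the continuous control of minimal norm.
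\end{theorem}

\begin{proof}
Since $T\ge\Te>T_0$, system \eqref{Cont} is observable in time $T$. For $w\in\X$, let $\Oo_\tau w$ be the step function equal to $\B\bar y^k$ on $(t_k,t_{k+1})$, where $y^0=Pw$. The identity $\M_k^*\T_k=\M_k$ gives
\[
	\langle z_\tau^N,y^N\rangle=\langle z^0,Pw\rangle+\langle v,\Oo_\tau w\rangle .
\]
So $z_\tau^N=0$ if and only if $\Oo_\tau^*v=-Pz^0$. By \eqref{ObsM}, there is a unique $w_\tau\in\Cf(\delta/\tau)$ with $\Oo_\tau^*\Oo_\tau w_\tau=-Pz^0$. The minimal control is $v_\tau=\Oo_\tau w_\tau$, and $\norm{w_\tau}+\norm{v_\tau}\le C\norm{z^0}$.

By consistency, $\Oo_\tau\Phi_j\to\Oo\Phi_j$ for each $j$. By Theorem~\ref{Thm-Adm}, the operators $\Oo_\tau$ are uniformly bounded, so they converge strongly to $\Oo$.

Take a sequence $\tau\to0$ along which $w_\tau\rightharpoonup w$. We claim that $v_\tau\rightharpoonup\Oo w$. For fixed $\Lambda>0$, we have $\Oo_\tau P_\Lambda w_\tau\to\Oo P_\Lambda w$. To treat the high frequencies, let $x^k$ be the solution of \eqref{Disc} with datum $x^0=\A^{-1}(1-P_\Lambda)w_\tau$. Let $\omega\in C_c^\infty(0,T)$, and let $\omega_k$ be its mean over $(t_k,t_{k+1})$. By \eqref{Mean}, for small $\tau$,
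\[
	\int_0^T\omega\,\Oo_\tau(1-P_\Lambda)w_\tau\,dt=\sum_{k=0}^{N-1}\omega_k\B(x^{k+1}-x^k)=-\sum_{k=1}^{N-1}(\omega_k-\omega_{k-1})\B x^k .
\]
Since $|\omega_k-\omega_{k-1}|\le C(\tau_{k-1}+\tau_k)$, Theorem~\ref{Thm-Adm} bounds this by $C\norm{x^0}\le C/\Lambda$. Letting $\tau\to0$ and then $\Lambda\to\infty$ proves the claim.

For $w'\in\X$, we may now pass to the limit in $\langle v_\tau,\Oo_\tau w'\rangle=-\langle Pz^0,w'\rangle$. This gives $\Oo^*\Oo w=-z^0$, which determines $w$. Finally,
\[
	\norm{v_\tau}^2=-\langle z^0,w_\tau\rangle\longrightarrow-\langle z^0,w\rangle=\norm{\Oo w}^2,
\]
so the convergence is strong.
\end{proof}

\begin{remark}\label{Rem-Alias}
{\rm The use of mean values is essential here. Take $\A=\partial_x$ on $L^2(\R/\Z)$, $\B y=y(0)$, $T=2$, the exact flow and $\delta=9\pi/10$. Let $\tau=2/(5n)$, and repeat the steps $\tau,\tau,\tau/2$. The frequency $\mu=2\pi n$ passes the filter, and
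\[
	\sum_{k=0}^{N-1}\tau_ke^{i\mu t_k}=\frac45\Big(1+e^{4i\pi/5}+\frac12e^{8i\pi/5}\Big)\ne0
\]
for all $n$. For $z^0=1$, the continuous control of minimal norm is the constant $-1/2$. A null control of the nodal scheme $z^{k+1}=\T_k(z^k+\tau_k(\B P)^*v^k)$ satisfies $\sum_k\tau_kv^ke^{-i\mu t_k}=0$, so it cannot converge strongly to $-1/2$. Yet the minimal nodal controls are bounded, by \eqref{ObsN}.}
\end{remark}

\subsection{Optimality of the time condition}

\begin{proof}[Proof of Theorem~\ref{Thm-Sharp}]
The functions $\alpha\mapsto D_\tau(\alpha/\tau)$ are even and uniformly Lipschitz. So the last assertion follows from \eqref{Nec} and Theorem~\ref{Thm-Main}, and it suffices to prove \eqref{Nec} for $0<\alpha<\delta$. Fix such an $\alpha$, a time $T_1>\limsup D_\tau(\alpha/\tau)$ and $\varepsilon>0$. We show that \eqref{Cont} is observable in time $T_1+3\varepsilon$.

\medskip\noindent\emph{Step 1. Wave packets.} Let $\beta\ge1$, $\lambda\in\R$, and let $w$ belong to
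\[
	\X_{\lambda,\beta}=\operatorname{span}\{\Phi_j:\ |\mu_j-\lambda|\le\beta\}.
\]
Set $u(t)=\B e^{t(\A-i\lambda)}w$. By \eqref{Adm}, $u$ and its derivatives have $L^2$ norm at most $C_\beta\norm w$ on each unit interval. Hence
\begin{equation}\label{Packet}
	\norm{u(t)}+\norm{u'(t)}\le C_\beta\norm w,\qquad t\in\R .
\end{equation}
In particular, the norm of $\B$ on $\X_{\lambda,\beta}$ is at most $C_\beta$.

Take $\tau=\alpha/|\lambda|$, with $|\lambda|$ so large that $\X_{\lambda,\beta}\subset\Cf(\delta/\tau)$ and $D_\tau(\lambda)\le T_1$. Let $y^k$ be the discrete solution with datum $w$, and set $\sigma_k=\tau\varphi_k'(\tau\lambda)$. For $|\mu-\lambda|\le\beta$ and $0\le k\le N$, Taylor's formula and \eqref{Phase} give
\[
	|\varphi_k(\tau\mu)-\varphi_k(\tau\lambda)-\sigma_k(\mu-\lambda)|\le b_2T\beta^2\tau .
\]
We also have $|g_k(\tau_k\mu)-g_k(\tau_k\lambda)|\le C\beta\tau$ and $|g_k(\tau_k\lambda)|\le b_1$. Therefore
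\[
	\norm{\B y^k}+\norm{\B\bar y^k}\le(1+b_1)\norm{u(\sigma_k)}+C_\beta\tau\norm w .
\]
Now $\sigma_0=0$, $\sigma_N\le T_1$ and $b\tau_k\le\sigma_{k+1}-\sigma_k\le b_1\tau$. By \eqref{Packet},
\[
	\sum_{k=0}^{N-1}\tau_k\norm{u(\sigma_k)}^2\le\frac2b\int_0^{T_1}\norm{u(t)}^2dt+C_\beta\tau^2\norm w^2 .
\]
The discrete observability estimate thus yields a constant $C_1$ \emph{independent of $\beta$}, and a threshold $\lambda_\beta$, such that
\begin{equation}\label{PacketObs}
	\norm w^2\le C_1\int_0^{T_1}\norm{\B e^{t\A}w}^2dt,\qquad w\in\X_{\lambda,\beta},\quad|\lambda|\ge\lambda_\beta .
\end{equation}

\noindent\emph{Step 2. High frequencies.} Let $\psi\in C_c^\infty(-1,1)$ be real, with $\int\psi^2=1$, and write
\[
	\psi_\beta(\mu):=\beta^{-1/2}\psi(\mu/\beta)=\int_\R\kappa_\beta(s)e^{i\mu s}ds .
\]
The probability density $2\pi|\kappa_\beta|^2$ concentrates at $0$ as $\beta\to\infty$. Let $w$ be a finite combination of eigenvectors, $y(t)=e^{t\A}w$, and $w_\lambda=\psi_\beta(-i\A-\lambda)w\in\X_{\lambda,\beta}$. Then $\int\norm{w_\lambda}^2d\lambda=\norm w^2$ and
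\[
	\B e^{t\A}w_\lambda=\int_\R\kappa_\beta(s)e^{-i\lambda s}\B y(t+s)\,ds .
\]
We integrate \eqref{PacketObs} over $|\lambda|\ge\lambda_\beta$ and use Plancherel's identity in $\lambda$. With $\Lambda=\lambda_\beta+\beta$, this gives
\[
	\norm w^2\le C_1\int_\R2\pi|\kappa_\beta(s)|^2\int_s^{s+T_1}\norm{\B y(t)}^2dt\,ds+\norm{P_\Lambda w}^2 .
\]
By \eqref{Adm}, the region $|s|>\varepsilon$ contributes at most $\norm w^2/2$ if $\beta$ is large enough. After a time shift, we get
\begin{equation}\label{HF}
	\norm w^2\le2C_1\int_0^{T_1+2\varepsilon}\norm{\B e^{t\A}w}^2dt+2\norm{P_\Lambda w}^2 .
\end{equation}
By density and \eqref{Adm}, this extends to all $w\in\X$.

\medskip\noindent\emph{Step 3. Low frequencies.} Let $\mathcal N(S)$ be the space of $w\in\X$ whose observation vanishes on $(0,S)$. For $S\ge T_1+2\varepsilon$, it has finite dimension by \eqref{HF}, and it is nonincreasing in $S$. Hence $\mathcal N(S_1)=\mathcal N(S_2)$ for some $S_1<S_2$ in $(T_1+2\varepsilon,T_1+3\varepsilon)$. This space is invariant under $e^{t\A}$ for $0\le t\le S_2-S_1$. If it were nontrivial, it would contain an eigenvector $\Phi$ of $\A$, and $\B\Phi=0$ would contradict the discrete estimate for small $\tau$. So $\mathcal N(S_2)=\{0\}$.

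If observability failed in time $S_2$, there would be unit vectors whose observations on $(0,S_2)$ tend to $0$. Since $P_\Lambda$ has finite rank, \eqref{HF} would give a convergent subsequence. Its limit would be a unit vector of $\mathcal N(S_2)$, which is impossible.
\end{proof}

\section{Further comments}\label{Sec-Further}

\subsection{The midpoint scheme with large steps}

In Theorem~\ref{Thm-Main} the filter is tied to the largest step. For the midpoint scheme this restriction can be removed, and only the effective time matters.

\begin{theorem}
Assume \eqref{Bp} and \eqref{Obs}, and let $T,\varepsilon>0$. There exist $C,\Lambda_0>0$ such that, for every $\Lambda\ge\Lambda_0$ and every grid $0=t_0<\dots<t_N\le T$ with
\[
	\sum_{k=0}^{N-1}\frac{\tau_k}{1+\tau_k^2\Lambda^2/4}\ge T_0+\varepsilon,
\]
the solutions of \eqref{Midpoint} with $y^0\in\Cf(\Lambda)$ satisfy
\[
	\norm{y^0}^2\le C\sum_{k=0}^{N-1}\tau_k\Big\|\B\,\frac{y^k+y^{k+1}}2\Big\|^2 .
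\]
\end{theorem}

\begin{proof}
Let $E_k(\mu)=\prod_{l<k}e^{if(\tau_l\mu)}$. Here $g_k(\alpha)=(1-i\alpha/2)^{-1}$, and a direct computation gives
\[
	\frac{\tau_kE_k(\mu)\overline{E_k(\mu')}}{(1-i\tau_k\mu/2)(1+i\tau_k\mu'/2)}=\frac{E_{k+1}(\mu)\overline{E_{k+1}(\mu')}-E_k(\mu)\overline{E_k(\mu')}}{i(\mu-\mu')},
\]
the case $\mu=\mu'$ being understood by continuity. This is the classical identity behind the Takenaka--Malmquist system. Summing over $k$ and expanding $y^0$ in eigenvectors, we see that $\sum_k\tau_k\norm{\B\bar y^k}^2$ depends on the grid only through $E_N$. It is therefore independent of the order of the steps.

Choose $\delta$ with $T/(1+\delta^2/4)\le\varepsilon/2$, set $\tau=\delta/\Lambda$, and put the steps $\tau_k\le\tau$ first. They form a $\tau$-grid with $\Te\ge T_0+\varepsilon/2$. Theorem~\ref{Thm-Main} applies to it once $\Lambda$ is large.
\end{proof}

\subsection{Fully discrete schemes}

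The constants in Theorem~\ref{Thm-Main} depend on $(\A,\B)$ only through $p$, $K_p$ and $K_0$. Suppose that a family $(\A_h,\B_h)$ of space semi-discretizations satisfies \eqref{Bp} and \eqref{Obs} uniformly in $h$. Then the fully discrete schemes satisfy \eqref{ObsN} and \eqref{ObsM} uniformly in $h$ and in the time grid, under \eqref{TimeCond}. If moreover $\tau\norm{\A_h}\le\delta$, no filtering in time is needed. The reduction to the semi-discrete problem, carried out in \cite{EZZ,EZ} for constant steps, thus holds on all grids.

\subsection{Ingham inequalities on arbitrary grids}

Let $(\mu_j)_{j\in\Z}$ satisfy $\mu_{j+1}-\mu_j\ge\gamma>0$. Take $\X=\ell^2(\Z)$ and $\B\Phi_j=1$. Then \eqref{Bp} holds with $p=1$, and Ingham's theorem \cite{Ing} gives \eqref{Adm}, and \eqref{Obs} for every $T_0>2\pi/\gamma$. Theorems~\ref{Thm-Main} and~\ref{Thm-Adm} yield
\[
	\frac1C\sum_{\tau|\mu_j|\le\delta}|a_j|^2\le\sum_{k=0}^{N-1}\tau_k\Big|\sum_{\tau|\mu_j|\le\delta}a_j\prod_{l<k}e^{if_l(\tau_l\mu_j)}\Big|^2\le C\sum_{\tau|\mu_j|\le\delta}|a_j|^2
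\]
for small $\tau$ and all $\tau$-grids of length at most $T$ with $\Te\ge2\pi/\gamma+\varepsilon$.

\subsection{Weak observability}

Estimate \eqref{Compare} does not use \eqref{Obs}. Suppose that \eqref{Obs} only holds with $\norm{y^0}$ replaced by $\norm{(1-\A^2)^{-s/2}y^0}$, for some $s>0$. This norm is conserved, and on $\Cf(\delta/\tau)$ it is at least $c\tau^s\norm{y^0}$. Taking $r>p+s$ in \eqref{Compare}, we obtain Theorem~\ref{Thm-Main} with the same weaker norm, under the same time condition.

\section{Open problems}\label{Sec-Open}

\subsection{Other classes of schemes}

We have used that all the operators $\T_k$ are unitary and diagonal in the same basis. With constant steps, the leapfrog method and the other Newmark methods can be put in this form by a change of variables which depends on the step \cite{EZ}. With variable steps their usual implementation is not of this form, and it can be unstable \cite{Ske}. It is not covered here. It is natural to ask whether, for these methods, stability of the grid implies uniform observability. Dissipative methods on arbitrary grids are not covered either.

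\subsection{The critical time and convergence rates}

Theorem~\ref{Thm-Sharp} says nothing about the case $\min d=T_*$, where the answer may depend on the system. Theorem~\ref{Thm-Control} gives no rate of convergence. Rates for smooth data, expressed in terms of the local steps, would be a first step towards choosing the grid in an optimal way.

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.

\bibitem{BF} C.~Bertram and H.~Fa{\ss}bender. Lyapunov and Sylvester equations: a quadrature framework. arXiv:1903.05383, 2019.

\bibitem{BZ} N.~Burq and M.~Zworski. Geometric control in the presence of a black box. \emph{J. Amer. Math. Soc.}, 17:443--471, 2004.

\bibitem{EZZ} S.~Ervedoza, C.~Zheng and E.~Zuazua. On the observability of time-discrete conservative linear systems. \emph{J. Funct. Anal.}, 254:3037--3078, 2008.

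\bibitem{EZ} S.~Ervedoza and E.~Zuazua. Transmutation techniques and observability for time-discrete approximation schemes of conservative systems. \emph{Numer. Math.}, 130:425--466, 2015. Section numbers refer to arXiv:1304.7749.

\bibitem{GLO} J.-P.~Gabardo, C.-K.~Lai and V.~Oussa. On exponential bases and frames with non-linear phase functions and some applications. arXiv:2007.03736, 2020.

\bibitem{Gro} K.~Gr\"ochenig. Reconstruction algorithms in irregular sampling. \emph{Math. Comp.}, 59:181--194, 1992.

\bibitem{Ing} A.~E.~Ingham. Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.}, 41:367--379, 1936.

\bibitem{Jaf} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:461--476, 1990.

\bibitem{LW} Y.~Li and X.~Wang. Uniform observability of high-order fully discrete multidimensional wave equations: exponential loss and recovery. arXiv:2605.17464, 2026.

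\bibitem{Lions} J.-L.~Lions. \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es. Tome 1}. Masson, Paris, 1988.

\bibitem{Mil} L.~Miller. Resolvent conditions for the control of unitary groups and their approximations. \emph{J. Spectr. Theory}, 2:1--55, 2012.

\bibitem{NZ} M.~Negreanu and E.~Zuazua. Discrete Ingham inequalities and applications. \emph{C. R. Math. Acad. Sci. Paris}, 338:281--286, 2004.

\bibitem{ORW} M.~R.~Opmeer, T.~Reis and W.~Wollner. Finite-rank ADI iteration for operator Lyapunov equations. \emph{SIAM J. Control Optim.}, 51:4084--4117, 2013.

\bibitem{RTTT} K.~Ramdani, T.~Takahashi, G.~Tenenbaum and M.~Tucsnak. A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator. \emph{J. Funct. Anal.}, 226:193--229, 2005.

\bibitem{Seg} G.~Segal. Unitary representations of some infinite dimensional groups. \emph{Comm. Math. Phys.}, 80:301--342, 1981.

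\bibitem{SLY} Y.~Shen, Y.~Li and S.~Yang. Nonharmonic nonlinear Fourier frames and convergence of corresponding frame series. \emph{Kodai Math. J.}, 38:135--154, 2015.

\bibitem{Ske} R.~D.~Skeel. Variable step size destabilizes the St\"ormer/leapfrog/Verlet method. \emph{BIT}, 33:172--175, 1993.

\bibitem{Tak} S.~Takenaka. On the orthogonal functions and a new formula of interpolation. \emph{Japan. J. Math.}, 2:129--145, 1925.

\bibitem{ZZZ} X.~Zhang, C.~Zheng and E.~Zuazua. Time discrete wave equations: boundary observability and control. \emph{Discrete Contin. Dyn. Syst.}, 23:571--604, 2009.

\bibitem{Zua} E.~Zuazua. Propagation, observation, and control of waves approximated by finite difference methods. \emph{SIAM Rev.}, 47:197--243, 2005.

\end{thebibliography}

\end{document}
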